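\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Theorem}[teo]{Theorem}
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Proposition}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{problem}[teo]{Problem}

\begin{document}

\title[On optimal partitions into cones]{On optimal partitions into cones\\ for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, characteristic exponents, optimal partitions, triple junctions, Liouville theorems}
\subjclass{35R11 (35B53, 35R35, 49Q10)}

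\begin{abstract}
We study nonnegative homogeneous solutions of
\[
\begin{cases}
(-\Delta)^s u_i=0 & \text{in } C_i,\\
u_i=0 & \text{in } \R^n\setminus C_i,
\end{cases}
\]
where $C_1,\dots,C_k$ are disjoint cones, and we ask how small the largest of their degrees can be. For $k=3$ we prove that three wedges of angle $2\pi/3$ form the only optimal partition, for every $s\in(0,1)$ and in every dimension. For general $k$, optimal configurations depend on at most $k-1$ variables. As a consequence we determine the least growth of entire solutions of the fractional competition system with three components, and the least vanishing order of a segregated configuration at a triple point. Near a point of least order, the triple points form a H\"older manifold of codimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq2$ and $s\in(0,1)$. Given $k\geq2$ pairwise disjoint open cones $C_1,\dots,C_k\subset\R^n$ with vertex at the origin, we are interested in the nontrivial solutions of
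\begin{equation}\label{P}
\begin{cases}
(-\Delta)^s u_i=0 & \text{in } C_i,\\
u_i\geq0 & \text{in } \R^n,\\
u_i=0 & \text{in } \R^n\setminus C_i,
\end{cases}
\qquad i=1,\dots,k,
\end{equation}
where, for a normalizing constant $C(n,s)>0$,
\[
(-\Delta)^su(x)=C(n,s)\,\mathrm{P.V.}\!\int_{\R^n}\frac{u(x)-u(z)}{|x-z|^{n+2s}}\dd z .
\]
Ba\~nuelos and Bogdan \cite{BB} showed that each cone carries a solution which is unique up to a factor and homogeneous of some degree smaller than $2s$. This degree is the \emph{characteristic exponent} of the cone. It decreases when the cone is enlarged, so the $k$ cones compete for room. Our subject is the least possible value of the largest exponent.

\medskip

The question comes from free boundary problems with several phases and fractional diffusion \cite{TVZ1,TVZ2,DT,TZ}. Blow-ups at a point where $k$ phases meet lead to \eqref{P}, and the least admissible degree decides how the densities behave there. This was one of the reasons for the study of the exponents by Terracini, Tortone and Vita \cite{TTV}, which is our starting point.

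\medskip

As in \cite{TTV}, we compute the exponents through the extension of Caffarelli and Silvestre \cite{CS}. Put $a=1-2s$, write $X=(x,y)$ for the points of $\R^{n+1}_+=\R^n\times(0,\infty)$, and set
\[
L_sU=\mathrm{div}(y^a\nabla U),\qquad \partial^aU=-\lim_{y\to0}y^a\partial_yU .
\]
If $U$ is the $L_s$-harmonic extension of $u$, then $\partial^aU$ is a positive multiple of $(-\Delta)^su$. Let $S^n_+=S^n\cap\{y>0\}$ and $\cH=H^1(S^n_+;y^a\mathrm{d}\sigma)$. For a measurable set $\omega\subset S^{n-1}=\partial S^n_+$, let $\cH_\omega$ consist of the functions in $\cH$ whose trace vanishes a.e.\ outside $\omega$. We define $\lambda_1^s(\omega)$ and $\gamma_s(\omega)\geq0$ by
\begin{equation}\label{defgamma}
\lambda_1^s(\omega)=\min_{\varphi\in\cH_\omega\setminus\{0\}}
\frac{\int_{S^n_+}y^a|\nabla_{S^n}\varphi|^2\dd\sigma}{\int_{S^n_+}y^a\varphi^2\dd\sigma}
=\gamma_s(\omega)\big(\gamma_s(\omega)+n-2s\big).
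\end{equation}
We denote by $\varphi_\omega$ the nonnegative minimizer with $\int y^a\varphi_\omega^2=1$, and by
\[
U_\omega(X)=|X|^{\gamma_s(\omega)}\varphi_\omega(X/|X|)
\]
its homogeneous extension, which is $L_s$-harmonic. Let $\mathcal P^k$ be the family of $k$-tuples of pairwise disjoint measurable subsets of $S^{n-1}$, called partitions. The value to be found is
\begin{equation}\label{defnu}
\nu_k(n,s)=\inf_{(\omega_1,\dots,\omega_k)\in\mathcal P^k}\ \max_{1\leq i\leq k}\gamma_s(\omega_i).
\end{equation}
A partition is \emph{optimal} if it attains this infimum.

\begin{remark}
If $\omega$ is open and Lipschitz, the trace of $U_\omega$ is the Ba\~nuelos--Bogdan solution in the cone spanned by $\omega$; see \cite[Remark 1.1]{TTV}. For a general open $\omega$ the extension of that solution is a competitor in \eqref{defgamma}, so its degree is at least $\gamma_s(\omega)$. Thus the lower bounds below apply to \eqref{P} for arbitrary open cones.
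\end{remark}

We call \emph{$Y$-partition} a partition whose cones are, in suitable orthonormal coordinates, $K_i\times\R^{n-2}$, where $K_1,K_2,K_3$ are disjoint open planar sectors of angle $2\pi/3$. For the standard Laplacian, Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT} proved that it is the optimal $3$-partition of $S^2$. Soave and Terracini \cite{ST} obtained the optimal exponent $3/2$ in all dimensions, and Ognibene and Velichkov \cite{OV} proved uniqueness. See also \cite{Su} for a recent application to the disc. These results suggest the following questions.

\begin{problem}\label{prob}
Let $s\in(0,1)$.
\begin{itemize}
\item[(a)] Is the $Y$-partition optimal for $\nu_3(n,s)$?
\item[(b)] For fixed $k$, does $\nu_k(n,s)$ stop decreasing when $n$ is large?
\item[(c)] Does $\nu_k(n,s)$ control the solutions of competition systems with $k$ components?
\end{itemize}
\end{problem}

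The local proofs use the fact that the difference of two adjacent densities is harmonic across their interface. Configurations without junctions then produce spherical harmonics, whose degrees are integers. For $s<1$ each density has a nonzero fractional Laplacian throughout the other cones, and this mechanism is lost. Symmetrization settles the planar case, but for $n\geq3$ it replaces the three sets by caps, which do not tile the sphere. To our knowledge, $\nu_3(n,s)$ had not been determined for any $n\geq3$ and $s<1$.

Let $\gamma_s^Y$ be the exponent of a planar sector of angle $2\pi/3$. Our main result answers (a).

\begin{Theorem}\label{thmY}
Let $n\geq2$ and $s\in(0,1)$. Every $(\omega_1,\omega_2,\omega_3)\in\mathcal P^3$ satisfies
\[
\max\{\gamma_s(\omega_1),\gamma_s(\omega_2),\gamma_s(\omega_3)\}\geq\gamma_s^Y .
\]
Equality holds if and only if, up to null sets, $(\omega_1,\omega_2,\omega_3)$ is a $Y$-partition.
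\end{Theorem}

It follows from a rigidity property valid for any number of cones, which answers (b).

\begin{Theorem}\label{thmk}
Let $n\geq k\geq3$ and $s\in(0,1)$. For every optimal $(\omega_1,\dots,\omega_k)\in\mathcal P^k$ there is a subspace $\Pi\subset\R^n$ of dimension at most $k-1$ such that all the functions $U_{\omega_i}$ are invariant under translations by vectors of $\R^n$ orthogonal to $\Pi$. Consequently
\[
\nu_k(n,s)=\nu_k(k-1,s).
\]
\end{Theorem}

\begin{remark}\label{remsum}
For $s=1$, Bishop \cite{Bi} conjectured that the $Y$-partition also minimizes the \emph{sum} of the exponents. The fractional version of this statement is false for $s$ close to $1$. Indeed, by \cite[Theorem 1.3]{TTV} the exponent of a sector of angle $\theta$ tends to $\min\{\pi/\theta,2\}$ as $s\to1$. Hence the sum tends to $9/2$ for the $Y$-partition, and to $22/5$ for the sectors of angles $5\pi/6$, $5\pi/6$, $\pi/3$. So Theorem \ref{thmY} cannot be deduced from a three-phase formula of Alt--Caffarelli--Friedman type, which sees only sums. The two-phase conjecture on sums recalled in \cite[Section 1.1]{TTV} is neither used nor addressed here.
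\end{remark}

The idea behind Theorem \ref{thmk} is that translations are unstable directions, and that only $k-1$ of them can be blocked by the need to balance $k$ cells. This idea comes from Gaussian isoperimetry. It appears in \cite{MR,BBJ} for one set, in the work of Milman and Neeman \cite{MN} and Heilman \cite{He} for clusters, and in that of Heilman and Tarter \cite{HT} for noise stability. Those arguments compute a second variation on the interfaces. Here the derivatives of the densities do not have finite energy near an interface. We construct instead an explicit deformation of a single measurable cone (Theorem \ref{thmdef}), so that no regularity theory is needed. We do not identify the optimal partitions when $k\geq4$ and $n\geq3$.

\subsection{On junctions in fractional competition-diffusion systems}

We turn to (c). Near the interfaces, strongly competing densities with fractional diffusion are described by entire solutions of
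\begin{equation}\label{S}
\begin{cases}
L_sU_i=0 & \text{in }\R^{n+1}_+,\\
\partial^aU_i=-U_i\sum_{j\neq i}\beta_{ij}U_j^2 & \text{on }\R^n,
\end{cases}
\qquad i=1,\dots,k,
\end{equation}
where $\beta_{ij}=\beta_{ji}>0$; see \cite{TVZ1,TVZ2}. Solutions are understood to be continuous weak solutions with locally finite energy. The Liouville theorems of \cite{TVZ1,TVZ2} use two components at a time, and the growth of solutions with two components is studied in \cite{WW,TV}. The next result takes all the components into account. For $s=1$ the corresponding lower bound is due to Soave and Terracini \cite{ST}.

\begin{Theorem}\label{thmL}
Let $U$ solve \eqref{S}, with $U_i\geq0$ and $U_i\not\equiv0$ for all $i$. If $|U(X)|\leq C(1+|X|)^d$, then $d\geq\nu_k(n,s)$. In particular $d\geq\gamma_s^Y$ if $k\geq3$. For $k=3$ and $\beta_{ij}=1$, such a solution with $d=\gamma_s^Y$ exists in every dimension $n\geq2$.
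\end{Theorem}

When the competition rate becomes infinite one obtains \emph{segregated configurations} (Definition \ref{defseg}). They include the eigenfunctions of optimal partitions for $(-\Delta)^s$ in a bounded domain \cite{TZ}, but they are not required to minimize an energy. For minimizers and $s=1/2$, De Silva and Terracini \cite{DT} proved that the interface is regular outside a set of dimension at most $n-2$. We describe the lowest multiple points. Let $F_i\subset\R^n$ be the closure of $\{U_i(\cdot,0)>0\}$, and let $\Sigma$ be the set of points lying in at least three of the $F_i$. We write $N(x_0,0^+)$ for the Almgren frequency at $x_0$, recalled in Section \ref{sec5}.

\begin{Theorem}\label{thmT}
Let $U$ be a segregated configuration in $B_1^+$, and let $x_0$, with $|x_0|<1$, belong to exactly $h\geq3$ of the sets $F_i$. Then
\[
N(x_0,0^+)\geq\nu_h(n,s)\geq\gamma_s^Y .
\]
The value $\gamma_s^Y$ is attained by some configuration. Whenever $N(x_0,0^+)=\gamma_s^Y$, the following hold.
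\begin{itemize}
\item[1.] $h=3$, and the nonzero components of every blow-up at $x_0$ are positive multiples of $U_{\omega_1},U_{\omega_2},U_{\omega_3}$ for some $Y$-partition.
\item[2.] For every $\alpha\in(0,1)$, the set $\Sigma$ is near $x_0$ a $C^{0,\alpha}$ manifold of dimension $n-2$.
\end{itemize}
\end{Theorem}

Section \ref{sec2} contains the basic properties of optimal partitions and the planar case. In Section \ref{sec3} we construct the deformation, and in Section \ref{sec4} we use it to prove Theorems \ref{thmk} and \ref{thmY}. In Section \ref{sec5} we show that no component is lost in a blow-up or blow-down of frequency less than $2s$. Theorems \ref{thmL} and \ref{thmT} are proved in Section \ref{sec6}.

\section{Homogeneous $s$-harmonic functions on disjoint cones}\label{sec2}

We shall use the following standard facts on Sobolev spaces with the weight $y^a$; see \cite{FKS,Ne}. Functions smooth up to the boundary are dense in $\cH$. The embedding of $\cH$ in $L^2(S^n_+;y^a\mathrm{d}\sigma)$ and the trace map into $L^2(S^{n-1})$ are compact, and traces commute with truncations. The same holds on half-balls, for the traces on both the flat and the spherical part of the boundary.

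For $\gamma\geq0$ set
\[
Q_\gamma(\varphi)=Q^n_\gamma(\varphi)=\int_{S^n_+}y^a\big(|\nabla_{S^n}\varphi|^2-\gamma(\gamma+n-2s)\varphi^2\big)\dd\sigma .
\]
Then $\gamma_s(\omega)\leq\gamma$ if and only if $Q_\gamma(\varphi)\leq0$ for some nonzero $\varphi\in\cH_\omega$, and similarly with strict inequalities. By the strong maximum principle $\varphi_\omega>0$ in $S^n_+$, and $\lambda_1^s(\omega)$ is simple. Since $y^{2s}$ is a positive eigenfunction for $\omega=\emptyset$, we have $\gamma_s(\omega)\leq\gamma_s(\emptyset)=2s$.

The first lemma reflects the nonlocal character of the problem: adding a piece to a cone lowers its exponent, even if the piece is far from the cone.

\begin{Lemma}\label{strict}
If $\omega\subset\omega'$ and $\cH_\omega\neq\cH_{\omega'}$, then $\gamma_s(\omega')<\gamma_s(\omega)$.
\end{Lemma}

\begin{proof}
Suppose that the exponents agree, so that $\varphi=\varphi_\omega$ is also the first eigenfunction of $\omega'$. Let $\zeta\in\cH_{\omega'}$ and $z_t=(|\zeta|-t\varphi)^+\in\cH_{\omega'}$ for $t>0$. Then
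\[
\int y^a|\nabla z_t|^2=\int y^a\nabla|\zeta|\cdot\nabla z_t-t\lambda_1^s(\omega)\int y^a\varphi z_t\leq\int y^a\nabla|\zeta|\cdot\nabla z_t ,
\]
so $(z_t)$ is bounded in $\cH$. Since $\varphi>0$ in $S^n_+$, we get $z_t\rightharpoonup0$ as $t\to\infty$, and the traces tend to zero in $L^2(S^{n-1})$. But $z_t=|\zeta|$ a.e.\ on $S^{n-1}\setminus\omega$. Hence $\zeta\in\cH_\omega$.
\end{proof}

In particular nonempty open sets have exponent less than $2s$, and so $\nu_k(n,s)<2s$.

If $n\geq3$, a standard cut-off at scale $\rho$ around a point $p\in S^{n-1}$ has energy $O(\rho^{n-1-2s})$, which tends to zero. By truncating and cutting off we obtain:
\begin{equation}\label{cap}
\text{for $n\geq3$, the functions of $\cH_\omega$ vanishing near $p$ are dense in $\cH_\omega$.}
\end{equation}

\begin{Proposition}\label{equi}
Optimal partitions exist. If $n\geq3$, every optimal partition satisfies $\gamma_s(\omega_i)=\nu_k(n,s)$ for all $i$.
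\end{Proposition}

\begin{proof}
The eigenfunctions of a minimizing sequence are bounded in $\cH$. Their weak limits $\varphi_i$, along a subsequence, are normalized and satisfy $\varphi_i\varphi_j=0$ a.e.\ on $S^{n-1}$ for $i\neq j$. By lower semicontinuity, the positivity sets of their traces form an optimal partition.

Let now $n\geq3$ and $\nu=\nu_k(n,s)$. Suppose that an optimal partition has $\gamma_s(\omega_1)<\nu$. As $\nu<2s$, the trace of $\varphi_{\omega_1}$ is not zero. Its essential support $K$ is therefore nonempty and has no isolated points. Take $p\in K$. By \eqref{cap}, the set $\omega_1'=\omega_1\setminus B_\rho(p)$ has exponent less than $\nu$ if $\rho$ is small.

Choose disjoint balls $B^2,\dots,B^k\subset B_\rho(p)$ centered on $K$, and set $\omega_j'=\omega_j\cup(\omega_1\cap B^j)$ for $j\geq2$. The product of $\varphi_{\omega_1}$ with a cut-off supported in $B^j$ lies in $\cH_{\omega_j'}\setminus\cH_{\omega_j}$. Lemma \ref{strict} gives $\gamma_s(\omega_j')<\nu$. The sets $\omega_1',\dots,\omega_k'$ are disjoint, which contradicts the definition of $\nu$.
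\end{proof}

In the plane arcs are optimal, by the symmetrization of \cite{TV}. Since we need the case of equality, we give a proof by the classical polarization method \cite{BS,BWW}.

\begin{Proposition}\label{plane}
Let $n=2$ and $\theta\in(0,2\pi)$. The minimizers of $\gamma_s$ among the sets $\omega\subset S^1$ with $|\omega|\leq\theta$ are, up to null sets, exactly the arcs of length $\theta$.
\end{Proposition}

\begin{proof}
A minimizer exists as in Proposition \ref{equi}, because the measure of the positivity set is lower semicontinuous under a.e.\ convergence. Let $\omega$ be any minimizer and $\varphi=\varphi_\omega$. For $e\in S^1$ let $R_e$ be the reflection across $\{x\cdot e=0\}$ and $\Omega_e=S^2_+\cap\{x\cdot e>0\}$. Define $\varphi^e$ as $\max\{\varphi,\varphi\circ R_e\}$ in $\Omega_e$ and as $\min\{\varphi,\varphi\circ R_e\}$ elsewhere.

This operation preserves the Rayleigh quotient and the measure of the positivity set of the trace. So $\varphi^e$ is the first eigenfunction of another minimizer, and it solves the same equation as $\varphi$ in $S^2_+$. In the connected set $\Omega_e$, the solution $\varphi^e-\varphi=(\varphi\circ R_e-\varphi)^+$ is then either zero or positive. Hence $\varphi-\varphi\circ R_e$ does not change sign in $\Omega_e$.

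Write $\int y^a\varphi\,x\dd\sigma=cp$ with $c\geq0$ and $p\in S^1$. The identity
\[
c\,p\cdot e=\int_{\Omega_e}y^a(x\cdot e)(\varphi-\varphi\circ R_e)\dd\sigma
\]
shows that $\varphi\geq\varphi\circ R_e$ in $\Omega_e$ whenever $p\cdot e\geq0$. This means that $\varphi$ is a nondecreasing function of $x\cdot p$ on each circle $\{y=\text{const}\}$. The trace has the same property, being the $L^2$ limit of these restrictions. Up to null sets, its positivity set is thus an arc $\omega^*\subset\omega$, and $\gamma_s(\omega^*)=\gamma_s(\omega)$. By Lemma \ref{strict} and minimality, $|\omega^*|=\theta$.
\end{proof}

\section{Characteristic exponent $\gamma_s(\omega)$: a second order deformation}\label{sec3}

In this section $n\geq3$ and $e\in\R^n$ is a fixed unit vector. We deform a cone along the meridians joining $-e$ to $e$. The first order change of the energy will be given by a barycenter. The second order change will be negative, unless the solution is independent of $x\cdot e$.

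\subsection{Cylindrical coordinates}
Let $T(\tau)=\tanh\tau$ and $P(\tau)=\sech^2\tau$, so that
\begin{equation}\label{TP}
T'=P,\qquad P'=-2PT,\qquad (PT)'=-\tfrac12P''=P^2-2PT^2 .
\end{equation}
We write the points of $S^n_+$ as
\[
T(\tau)\,e+(\sech\tau)\,\xi,\qquad \tau\in\R,\quad \xi\in S^n_+\cap e^\perp\simeq S^{n-1}_+ .
\]
The metric becomes $P(\mathrm{d}\tau^2+\mathrm{d}\xi^2)$. Let $\mathrm{d}\mu$ be the measure $y^a\mathrm{d}\sigma$ of $S^{n-1}_+$, and let $\iint$ denote the integral over $\R\times S^{n-1}_+$ with respect to $\mathrm{d}\tau\dd\mu$. Given $\gamma\geq0$ and $\varphi\in\cH$, set
\begin{equation}\label{w}
b=\frac{n-1-2s}{2}>0,\qquad \ell=\gamma+b>0,\qquad w=(\sech\tau)^b\varphi .
\end{equation}

\begin{Lemma}\label{cyl}
The map $\varphi\mapsto w$ is an isomorphism of $\cH$ onto $H^1(\R\times S^{n-1}_+;\mathrm{d}\tau\dd\mu)$, and
\begin{equation}\label{Qw}
Q_\gamma(\varphi)=\cQ(w):=\iint w_\tau^2+|\nabla_\xi w|^2+b^2w^2-\ell(\ell+1)Pw^2 .
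\end{equation}
The $\gamma$-homogeneous extension of $\varphi$ is independent of $x\cdot e$ if and only if $w_\tau+\ell Tw=0$, that is, $\varphi=(\sech\tau)^\gamma f(\xi)$ with $f\in H^1(S^{n-1}_+;\mathrm{d}\mu)$. In this case
\begin{equation}\label{reduce}
Q^n_\gamma(\varphi)=c\,Q^{n-1}_\gamma(f),\qquad c=\int_\R(\sech\tau)^{2\ell}\dd\tau .
\end{equation}
\end{Lemma}

\begin{proof}
On $S^n_+$ we have $y^a\mathrm{d}\sigma=(\sech\tau)^{2b+2}\mathrm{d}\tau\dd\mu$, and $(\sech\tau)^b\varphi_\tau=w_\tau+bTw$. If $\varphi$ vanishes near $\pm e$, an integration by parts in $\tau$ gives
\[
\int y^a\varphi^2=\iint Pw^2,\qquad
\int y^a\big(|\nabla_{S^n}\varphi|^2+b(b+1)\varphi^2\big)=\iint w_\tau^2+|\nabla_\xi w|^2+b^2w^2 .
\]
The two sides of the second identity are squares of equivalent norms on the respective spaces. Functions with bounded support in $\tau$ are dense in both spaces, by \eqref{cap}, and the isomorphism follows. Since $\gamma(\gamma+n-2s)+b(b+1)=\ell(\ell+1)$, we obtain \eqref{Qw}.

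The homogeneous extension is independent of $x\cdot e$ exactly when $\varphi=(\sech\tau)^\gamma f(\xi)$. This means $w=g(\tau)f(\xi)$ with $g=(\sech\tau)^\ell$, which is the general solution of $w_\tau+\ell Tw=0$. From $g''=\ell^2g-\ell(\ell+1)Pg$ we get
\[
\cQ(w)=c\int_{S^{n-1}_+}\big(|\nabla_\xi f|^2-(\ell^2-b^2)f^2\big)\dd\mu ,
\]
and $\ell^2-b^2=\gamma(\gamma+n-1-2s)$.
\end{proof}

\subsection{The deformation}
Let $\omega\subset S^{n-1}$ be measurable. Take $\gamma=\gamma_s(\omega)$ and $\varphi=\varphi_\omega$ in \eqref{w}, and define
\[
m(\omega)=\int_{S^n_+}y^a\varphi_\omega^2\,x\dd\sigma\in\R^n,\qquad
\mathcal D_e(\omega)=\iint P\,(w_\tau+\ell Tw)^2 .
\]
By Lemma \ref{cyl}, $\mathcal D_e(\omega)=0$ if and only if $U_\omega$ is independent of $x\cdot e$. For small $\eps$ consider the diffeomorphism of $\R$
\[
\Psi_\eps(\tau)=\tau+\eps-\ell\eps^2T(\tau).
\]
We let it act on the sphere by $(\tau,\xi)\mapsto(\Psi_\eps(\tau),\xi)$, with $\pm e$ fixed. Note that it depends on $\omega$ only through $\gamma_s(\omega)$. Set
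\[
\omega^\eps=\Psi_\eps^{-1}(\omega),\qquad
w_\eps=\sqrt{\Psi_\eps'}\;\big((1+\eps\ell T)w\big)\circ\Psi_\eps .
\]
Through \eqref{w}, $w_\eps$ corresponds to a nonzero function $\varphi_\eps\in\cH_{\omega^\eps}$.

\begin{Theorem}\label{thmdef}
As $\eps\to0$,
\[
Q_\gamma(\varphi_\eps)=-2\ell(\ell+1)\,\big(m(\omega)\cdot e\big)\,\eps-2\ell\,\mathcal D_e(\omega)\,\eps^2+o(\eps^2).
\]
\end{Theorem}

\begin{proof}
Put $\kappa=\ell(\ell+1)$ and
\[
A_0=\iint Pw_\tau^2,\qquad A_1=\iint P^2w^2,\qquad A_2=\iint PT^2w^2 .
\]
We expand the square in $\mathcal D_e$ and integrate the mixed term by parts. By \eqref{TP},
\begin{equation}\label{D}
\mathcal D_e(\omega)=A_0-\ell A_1+\ell(\ell+2)A_2 .
\end{equation}

\emph{Step 1: multiplication and translation.} Let $g=1+\eps\ell T$. On the sphere this is the smooth function $1+\eps\ell\,x\cdot e$, so we may test the eigenvalue equation with $g^2\varphi_\omega\in\cH_\omega$. Since $((gw)_\tau)^2=w_\tau(g^2w)_\tau+(g')^2w^2$, we find
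\[
\cQ(gw)=\iint (g')^2w^2=\eps^2\ell^2A_1 .
\]
Let $z_\eps(\tau,\xi)=(gw)(\tau+\eps,\xi)$. Only the last term of \eqref{Qw} is affected by a translation. Hence
\begin{align*}
\cQ(z_\eps)&=\eps^2\ell^2A_1+\kappa\iint\big(P(\tau)-P(\tau-\eps)\big)g^2w^2\\
&=\eps\kappa\iint P'w^2+\eps^2\Big(\ell^2A_1+\kappa\iint\big(2\ell TP'-\tfrac12P''\big)w^2\Big)+O(\eps^3).
\end{align*}
Now $\iint PTw^2=m(\omega)\cdot e$ and $2\ell TP'-\frac12P''=P^2-2(2\ell+1)PT^2$. Therefore
\begin{equation}\label{step1}
\cQ(z_\eps)=-2\kappa\,\big(m(\omega)\cdot e\big)\,\eps+\ell(2\ell+1)\big(A_1-2(\ell+1)A_2\big)\eps^2+O(\eps^3).
\end{equation}

\emph{Step 2: stretching.} For small $\delta$ let $\Phi(\tau)=\tau+\delta T(\tau)$, and for $z$ in $H^1$ of the cylinder let $M_\delta z=\sqrt{\Phi'}\,z\circ\Phi$. A change of variables gives
\[
\cQ(M_\delta z)=\iint\Big(\Phi'z_\tau+\frac{\Phi''}{2\Phi'}z\Big)^2+|\nabla_\xi z|^2+b^2z^2-\kappa Pz^2 ,
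\]
where $\Phi'$, $\Phi''$ and $P$ are evaluated at $\Phi^{-1}(\tau)=\tau-\delta T(\tau)+O(\delta^2)$. All derivatives of $T$ are bounded, so the coefficients can be expanded uniformly in $\tau$:
\[
\cQ(M_\delta z)=\cQ(z)+\delta\,\mathcal V(z)+O\big(\delta^2\|z\|_{H^1}^2\big),\qquad
\mathcal V(z)=\iint 2Pz_\tau^2+P'zz_\tau+\kappa TP'z^2 .
\]
The form $\mathcal V$ is continuous on $H^1$. Integrating by parts and using \eqref{TP},
\begin{equation}\label{step2}
\mathcal V(w)=2A_0+A_1-2(1+\kappa)A_2 .
\end{equation}

\emph{Step 3: conclusion.} We have $w_\eps=M_\delta z_\eps$ with $\delta=-\ell\eps^2$, and $z_\eps\to w$ in $H^1$. Thus
\[
\cQ(w_\eps)=\cQ(z_\eps)-\ell\eps^2\mathcal V(w)+o(\eps^2).
\]
By \eqref{step1} and \eqref{step2}, the coefficient of $\eps^2$ is
\begin{multline*}
\ell\Big[(2\ell+1)A_1-2(2\ell+1)(\ell+1)A_2-2A_0-A_1+2(1+\kappa)A_2\Big]\\
=-2\ell\big[A_0-\ell A_1+\ell(\ell+2)A_2\big].
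\end{multline*}
By \eqref{D} this equals $-2\ell\,\mathcal D_e(\omega)$.
\end{proof}

\section{The optimal partitions}\label{sec4}

We now apply one and the same deformation to all the cells of an optimal partition.

\subsection{Proof of Theorem \ref{thmk}}
Let $(\omega_1,\dots,\omega_k)$ be optimal and $\nu=\nu_k(n,s)$. Define
\[
\Pi=\mathrm{span}\{m(\omega_i)-m(\omega_k):\ 1\leq i\leq k-1\},
\]
and let $e\in\R^n$ be a unit vector orthogonal to $\Pi$. The numbers $m(\omega_i)\cdot e$ are all equal. Replacing $e$ by $-e$ if needed, we may assume that they are nonnegative.

By Proposition \ref{equi} all the cells have exponent $\nu$. Hence $\Psi_\eps$ is the same for all of them, and $(\omega_1^\eps,\dots,\omega_k^\eps)\in\mathcal P^k$. Let $\eps>0$ be small. For each $i$ there are two possibilities.
\begin{itemize}
\item If $\mathcal D_e(\omega_i)>0$, then $\gamma_s(\omega_i^\eps)<\nu$ by Theorem \ref{thmdef}.
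\item If $\mathcal D_e(\omega_i)=0$, then $\varphi_{\omega_i}=(\sech\tau)^\nu f_i(\xi)$. The positivity set of its trace is invariant under $\Psi_\eps$. Hence $\varphi_{\omega_i}\in\cH_{\omega_i^\eps}$ and $\gamma_s(\omega_i^\eps)\leq\nu$.
\end{itemize}
So the deformed partition is optimal too, and Proposition \ref{equi} rules out the first possibility. Thus every $U_{\omega_i}$ is independent of $x\cdot e$, which proves the first assertion.

Since $n\geq k$, at least one such $e$ exists. The traces of the $f_i$ have disjoint positivity sets, and $Q_\nu^{n-1}(f_i)=0$ by \eqref{reduce}. Hence $\nu_k(n-1,s)\leq\nu_k(n,s)$. The opposite inequality follows by applying \eqref{reduce}, with $\gamma=\nu_k(n-1,s)$, to the eigenfunctions of an optimal partition in dimension $n-1$. We conclude by induction on $n$. \qed

\subsection{Proof of Theorem \ref{thmY}}
Let first $n=2$. One of the three sets has measure at most $2\pi/3$, so its exponent is at least $\gamma_s^Y$ by Proposition \ref{plane}. If no exponent exceeds $\gamma_s^Y$, the same proposition shows that no set has measure less than $2\pi/3$. All three then have measure $2\pi/3$, and they are arcs.

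Let now $n\geq3$. Theorem \ref{thmk} gives $\nu_3(n,s)=\nu_3(2,s)=\gamma_s^Y$. By \eqref{reduce}, the cells of a $Y$-partition have exponent at most $\gamma_s^Y$, so that partition is optimal. Conversely, let $(\omega_1,\omega_2,\omega_3)$ be optimal. By Theorem \ref{thmk}, in suitable coordinates the $U_{\omega_i}$ depend only on $(x_1,x_2,y)$. Applying \eqref{reduce} $n-2$ times, we see that the positivity sets of their traces are cylinders over an optimal planar partition. They are therefore three wedges of angle $2\pi/3$. Up to null sets, the sections of these wedges are contained in the respective $\omega_i$ and cover $S^{n-1}$, so they coincide with the $\omega_i$. \qed

\section{Blow-up analysis below the exponent $2s$}\label{sec5}

To use the value $\nu_k$ for solutions that are not homogeneous, we must know that rescaled limits retain all their components. We treat entire solutions and segregated configurations together.

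We identify $z\in\R^n$ with $(z,0)$. We denote by $B_r^+(z)$ the upper half-ball, by $\partial^+B_r(z)$ and $\partial^0B_r(z)$ the spherical and flat parts of its boundary, and by $S_r^{n-1}(z)$ their common edge. The center is omitted when it is the origin. Solutions of \eqref{S} satisfy the Poho\v{z}aev identity
\begin{multline}\label{poho}
(n-2s)\int_{B_r^+(z)}y^a|\nabla U|^2+n\int_{\partial^0B_r(z)}G(U)\\
=r\int_{\partial^+B_r(z)}y^a\big(|\nabla U|^2-2|\partial_rU|^2\big)+r\int_{S_r^{n-1}(z)}G(U)
\end{multline}
with $G(U)=\sum_{i<j}\beta_{ij}U_i^2U_j^2$. It is obtained by testing with $(X-z)\cdot\nabla U_i$; see \cite{TVZ1,WW,TV}. The next definition covers the class $\mathcal G^s$ of \cite[Definition 1.1]{TZ} when the reaction terms are linear.

\begin{Definition}\label{defseg}
A \emph{segregated configuration} in $B_1^+$ is a nonzero vector $U$ of nonnegative functions $U_i\in H^1(B_1^+;y^a\mathrm{d}X)$, continuous up to $\partial^0B_1$, such that for some constants $\lambda_i\in\R$:
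\begin{itemize}
\item $U_iU_j=0$ on $\partial^0B_1$ for $i\neq j$;
\item $L_sU_i=0$ in $B_1^+$ and $\partial^aU_i=\lambda_iU_i$ on $\partial^0B_1\cap\{U_i>0\}$, in the weak sense;
\item \eqref{poho} holds with $G(U)=-\sum_i\lambda_iU_i^2$, for all $|z|<1$ and a.e.\ $r<1-|z|$.
\end{itemize}
\end{Definition}

We speak of \emph{case} (E) for nonnegative nonzero entire solutions of \eqref{S}, and of \emph{case} (S) for segregated configurations. In both cases each component is either identically zero or positive for $y>0$.

\subsection{The Almgren frequency}
The formulas of this subsection are known \cite{TVZ1,WW,TZ}; we derive them in the form we need. Define, as functions of $(z,r)$,
\begin{gather*}
H_i=r^{-n-a}\int_{\partial^+B_r(z)}y^aU_i^2,\qquad
D_i=r^{2s-n}\int_{B_r^+(z)}y^a|\nabla U_i|^2,\\
I_i=\frac{r^{2s-n}}2\int_{\partial^0B_r(z)}U_i\,\partial_iG(U),\qquad
I=r^{2s-n}\int_{\partial^0B_r(z)}G(U).
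\end{gather*}
Let $H=\sum_iH_i>0$, $D=\sum_iD_i$, $E=D+I$ and $N=E/H$. We write $H_V$ and $D_V$ for the quantities $H$ and $D$ of another function $V$. Put $J=I\geq0$ in case (E) and $J=0$ in case (S). Primes denote derivatives in $r$.

Testing the equations with radial cut-offs times $(U_i-\eps)^+$ and letting $\eps\to0$, we get
\begin{equation}\label{Hprime}
\tfrac r2H_i'=D_i+I_i,\qquad \tfrac r2(\log H)'=N+J/H .
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(S^n_+;y^a\mathrm{d}\sigma)$. By \eqref{poho}, $rE'=2\|r\partial_rU(z+r\,\cdot)\|^2+2sI$. Hence
\[
rN'=2Z+\frac{2J(E+J)}{H^2}+\frac{2sI}{H},\qquad\text{where}\quad
Z=\Big\|r\partial_r\Big(\frac{U(z+r\,\cdot)}{\sqrt{H(z,r)}}\Big)\Big\|^2 .
\]
In case (S) the trace inequality gives
\begin{equation}\label{trace}
|I_i|\leq Cr^{2s}(D_i+H_i).
\end{equation}
In that case we only consider radii with $Cr^{2s}\leq1/2$. Then $N+1>0$ and $|I|\leq 2Cr^{2s}(E+H)$. Set $\widetilde N=e^{2Cr^{2s}}(N+1)-1$ in case (S) and $\widetilde N=N$ in case (E). In both cases $N\leq\widetilde N$ and
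\begin{equation}\label{mono}
r\widetilde N'\geq2Z+2sJ/H\geq0 .
\end{equation}
In particular $N(z,0^+)=\widetilde N(z,0^+)$ exists, and it is nonnegative.

Suppose that $\widetilde N(z,R)\leq d<2s$. Then \eqref{mono} gives $\int_0^R(J/H)\dd r/r\leq1$, and \eqref{Hprime} yields
\begin{equation}\label{doubling}
H(z,R)\leq C_0(R/r)^{2d}H(z,r)\qquad\text{for }0<r<R,
\end{equation}
with $C_0=\exp(2)$. We also need an estimate for each single component. By \eqref{Hprime} and \eqref{trace}, $(rH_i)'\geq D_i$ in case (S), while $(rH_i)'\geq D_i+I_i$ in case (E). Integration from $r/2$ to $r$ gives, in both cases,
\begin{equation}\label{cacc}
(H_i+D_i+|I_i|)(z,r/2)\leq C_1H_i(z,r),\qquad C_1=C_1(n,s).
\end{equation}

\subsection{Rescaled limits}
The exponent $2s$ enters through the following fact.

\begin{Lemma}\label{zero}
If $W\in H^1(B_R^+;y^a\mathrm{d}X)$ is $L_s$-harmonic and has zero trace on $\partial^0B_R$, then $H_W(0,r)\leq(r/R)^{4s}H_W(0,R)$ for $r<R$.
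\end{Lemma}

\begin{proof}
Expand $W$ in an orthonormal basis $(\psi_j)$ of eigenfunctions in $\cH_\emptyset$. Since the energy is finite, separation of variables gives $W=\sum_jc_jr^{\gamma_j}\psi_j$, where $\gamma_j\geq\gamma_s(\emptyset)=2s$. Thus $H_W(0,r)=\sum_jc_j^2r^{2\gamma_j}$.
\end{proof}

For the rest of this section we make the following assumptions.
\begin{itemize}
\item[(E)] $|U|\leq C(1+|X|)^d$ with $d<2s$. By \eqref{Hprime} and \eqref{mono}, $N(z,r)\leq d$ for all $z$ and $r$. We set $\gamma=N(0,+\infty)$, and call a sequence $(z_j,r_j)$ \emph{admissible} if $z_j=0$ and $r_j\to\infty$.
\item[(S)] $\gamma:=N(x_0,0^+)<2s$, and we fix $d\in(\gamma,2s)$. By \eqref{mono} and continuity in $z$, $\widetilde N(z,r)\leq d$ when $|z-x_0|$ and $r$ are small. We call $(z_j,r_j)$ \emph{admissible} if $z_j\to x_0$ and $r_j\to0$.
\end{itemize}

\begin{Lemma}\label{limits}
Let $(z_j,r_j)$ be admissible and $U^j=U(z_j+r_j\,\cdot)/\sqrt{H(z_j,r_j)}$. A subsequence converges weakly in $H^1(B_R^+;y^a\mathrm{d}X)$, for every $R$, to a vector $V$ of nonnegative $L_s$-harmonic functions with $H_V(0,1)=1$. Moreover:
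\begin{itemize}
\item[(i)] $H_V$ satisfies \eqref{doubling} for all $z\in\R^n$ and $0<r<R$;
\item[(ii)] at a.e.\ point of $\R^n$ exactly one component of $V$ is positive;
\item[(iii)] if $\widetilde N(z_j,Rr_j)\to\gamma$ for every $R>0$, then $V_i=|X|^\gamma\psi_i(X/|X|)$ with $Q_\gamma(\psi_i)\leq0$ for all $i$.
\end{itemize}
\end{Lemma}

\begin{proof}
The bounds \eqref{doubling} and \eqref{cacc} give weak compactness. Traces converge strongly, so $H_V(0,1)=1$ and (i) holds. By lower semicontinuity,
\begin{equation}\label{caccV}
D_V(z,r/2)\leq C_1H_V(z,r).
\end{equation}

(ii) We have $V_iV_l=0$ a.e.\ on $\R^n$ for $i\neq l$. In case (S) this is clear. In case (E) it follows from Fatou's lemma, because \eqref{doubling} and \eqref{cacc} give
\[
r_j^{2s}H(0,r_j)\int_{\partial^0B_R}(U^j_iU^j_l)^2\leq C(R),
\]
while $r_j^{2s}H(0,r_j)\to\infty$.

Suppose that the zero set of the trace of $V$ has a density point $z$. By (i) and \eqref{caccV}, the functions $V(z+\rho\,\cdot)/\sqrt{H_V(z,\rho)}$ converge weakly along a sequence $\rho\to0$. The limit $W$ is $L_s$-harmonic. Its trace is zero, since the traces converge in $L^2_{\mathrm{loc}}$ and tend to zero locally in measure. Also $H_W(0,1)=1$ and $H_W(0,r)\geq C_0^{-1}r^{2d}$ for $r<1$. As $d<2s$, this contradicts Lemma \ref{zero}.

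(iii) Fix $0<R_1<R_2$. By \eqref{mono}, the integrals of $Z$ and of $J/H$ over $(R_1r_j,R_2r_j)$ with respect to $\mathrm{d}r/r$ tend to zero. The first fact shows that $V(R\,\cdot)/\sqrt{H_V(0,R)}$, restricted to $S^n_+$, does not depend on $R$. The second, with \eqref{Hprime}, gives $H_V(0,R)=R^{2\gamma}$. So $V$ is $\gamma$-homogeneous.

Next we integrate the first identity in \eqref{Hprime} and pass to the limit, using $I_i\geq0$ in case (E) and \eqref{trace} in case (S):
\[
2\int_{1/2}^1D_{V_i}(0,r)\frac{\mathrm{d}r}{r}\leq H_{V_i}(0,1)-H_{V_i}(0,1/2).
\]
By homogeneity this says that $D_{V_i}(0,1)\leq\gamma\|\psi_i\|^2$. Since
\begin{equation}\label{Dhom}
D_{V_i}(0,1)=\frac{\gamma^2\|\psi_i\|^2+\|\nabla_{S^n}\psi_i\|^2}{2\gamma+n-2s}=\gamma\|\psi_i\|^2+\frac{Q_\gamma(\psi_i)}{2\gamma+n-2s},
\end{equation}
we conclude that $Q_\gamma(\psi_i)\leq0$.
\end{proof}

\subsection{Persistence of the components}
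A component that is small compared with the others has almost no room on $\R^n$. It therefore decays like $r^{2s}$, which is faster than the whole vector. This leads to the next statement. For entire solutions and $s=1$, a result of this kind was proved in \cite{ST}.

\begin{Proposition}\label{persist}
There are $\delta,r_0>0$ with the following property. In case \textup{(E)}, if $U_i\not\equiv0$, then $H_i(0,r)\geq\delta H(0,r)$ for all large $r$. In case \textup{(S)},
\[
H_i(z,r)\geq\delta H(z,r)\qquad\text{whenever } z\in F_i,\ |z-x_0|<r_0,\ r<r_0 .
\]
\end{Proposition}

\begin{proof}
Fix $i$ with $U_i\not\equiv0$ and let $\Theta=H_i/H>0$. Choose $\eta\in(0,1/2)$ such that $C_0C_1(2\eta)^{4s}\eta^{-2d}<1/2$. We claim that, for suitable $\delta,r_0>0$,
\begin{equation}\label{claim}
\Theta(z,r)<\delta\quad\Longrightarrow\quad\Theta(z,\eta r)\leq\tfrac12\Theta(z,r).
\end{equation}
Here $z=0$ and $r>1/r_0$ in case (E), while $|z-x_0|<r_0$ and $r<r_0$ in case (S).

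If not, there is an admissible sequence with $\Theta(z_j,r_j)\to0$ along which the conclusion fails. Let $V$ be given by Lemma \ref{limits}. Then $H_{V_i}(0,1)=0$, so $V_i\equiv0$. By \eqref{cacc}, a subsequence of
\[
W^j=U_i(z_j+r_j\,\cdot)\big/\sqrt{H_i(z_j,r_j)}
\]
converges weakly in $H^1(B_{1/2}^+;y^a\mathrm{d}X)$ to an $L_s$-harmonic function $W$ with $H_W(0,1/2)\leq C_1$.

For $l\neq i$ we have $WV_l=0$ a.e.\ on $\partial^0B_{1/2}$. In case (S) this follows from segregation. In case (E) it follows from the bound on $I_i$ in \eqref{cacc}, which gives
\[
r_j^{2s}H(0,r_j)\int_{\partial^0B_{1/2}}(W^jU_l^j)^2\leq C .
\]
By Lemma \ref{limits}(ii), $W$ has zero trace. Lemma \ref{zero} and Lemma \ref{limits}(i) now yield
\[
\lim_{j\to\infty}\frac{\Theta(z_j,\eta r_j)}{\Theta(z_j,r_j)}=\frac{H_W(0,\eta)}{H_V(0,\eta)}\leq C_0C_1(2\eta)^{4s}\eta^{-2d}<\frac12 .
\]
This contradiction proves \eqref{claim}.

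In case (E), suppose that $\Theta(0,r)<\delta$ for arbitrarily large $r$. Iterating \eqref{claim}, we find that $\Theta(0,\cdot)$ has infimum zero on $[\eta/r_0,1/r_0]$. This is impossible for a positive continuous function.

In case (S), suppose that $\Theta(z,r)<\delta$ for some $(z,r)$ as in the statement. Moving $z$ slightly, we may assume that $U_i(z,0)>0$. Then $\Theta(z,\rho)\to1$ as $\rho\to0$, by continuity and segregation. But \eqref{claim} gives $\Theta(z,\eta^jr)\to0$.
\end{proof}

\section{Entire solutions and triple points}\label{sec6}

\subsection{Proof of Theorem \ref{thmL}}
Since $\nu_k(n,s)<2s$, we may assume that $d<2s$. Apply Lemma \ref{limits} with any $r_j\to\infty$; the hypothesis of (iii) holds. By Proposition \ref{persist} no $\psi_i$ is zero. The positivity sets of their traces form a partition with exponents at most $\gamma$. Hence $\nu_k(n,s)\leq\gamma\leq d$. For $k\geq3$ we have $\nu_k(n,s)\geq\nu_3(n,s)=\gamma_s^Y$.

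For existence we follow the method of \cite{BTWW,TV}. It suffices to treat $n=2$, as the solution can be extended constantly in the other variables. Let $\nu=\gamma_s^Y$, and let $\mathcal R$ be the rotation by $2\pi/3$ about the $y$-axis. Let $Y=3^{-1/2}(U_{\omega_1},U_{\omega_2},U_{\omega_3})$ for a $Y$-partition, labelled so that $Y_{i+1}=Y_i\circ\mathcal R$, with indices modulo $3$. Minimize
\[
\int_{B_R^+}y^a|\nabla U|^2+\int_{\partial^0B_R}\sum_{i<j}U_i^2U_j^2
\]
among the vectors with $U_{i+1}=U_i\circ\mathcal R$ and $U=Y$ on $\partial^+B_R$. There is a bounded nonnegative minimizer. By the symmetry of the functional, it solves the system in $B_R^+$.

The formulas \eqref{Hprime}--\eqref{cacc} of case (E) apply to it for $z=0$ and $r\leq R$. Comparison with $Y$ gives $N(0,R)\leq\nu$, by \eqref{Dhom}. Since $H(0,R)=R^{2\nu}$, \eqref{doubling} gives $H(0,r)\geq C_0^{-1}r^{2\nu}$. The function $r^{2s}H(0,r)$ increases continuously from zero. So for large $R$ it equals $1$ at a radius $\rho_R$ that is bounded from above independently of $R$.

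The vector $U^R=\rho_R^sU(\rho_R\,\cdot)$ solves the same system in $B^+_{R/\rho_R}$, and
\[
H_{U^R}(0,1)=1,\qquad H_{U^R}(0,r)\leq C_0r^{2\nu}\quad\text{for }1\leq r\leq R/\rho_R .
\]
The even extensions of its components are nonnegative subsolutions for $\mathrm{div}(|y|^a\nabla)$. By the local boundedness estimate of \cite{FKS}, $\sup_{B_r^+}|U^R|^2\leq CH_{U^R}(0,2r)$. Together with \eqref{cacc}, this allows us to pass to the limit along a sequence $R\to\infty$. The limit is an entire nonnegative solution with $H(0,1)=1$ and $|U|\leq C(1+|X|)^\nu$. Its components are rotations of each other, so none is zero. \qed

\subsection{Proof of Theorem \ref{thmT}}
We keep the notation $\nu=\gamma_s^Y$.

\emph{Step 1: the lower bound.} We may assume that $\gamma=N(x_0,0^+)<2s$. A blow-up at $x_0$ is a limit $V$ as in Lemma \ref{limits} with $z_j=x_0$, and part (iii) of that lemma applies. By Proposition \ref{persist}, $\psi_i\neq0$ whenever $x_0\in F_i$. Hence $\gamma\geq\nu_h(n,s)\geq\nu$.

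Suppose that $\gamma=\nu$ and, say, $x_0\in F_1\cap F_2\cap F_3$. By Theorem \ref{thmY}, the positivity sets $\omega_1,\omega_2,\omega_3$ of the traces of $\psi_1,\psi_2,\psi_3$ form a $Y$-partition. As $Q_\nu(\psi_i)\leq0$, each of these $\psi_i$ is a positive multiple of $\varphi_{\omega_i}$. Every other $\psi_l$ has zero trace and satisfies $Q_\nu(\psi_l)\leq0$, so it vanishes because $\nu<2s$. This proves assertion 1.

\emph{Step 2: the value $\nu$ is attained.} Let $U$ be the solution constructed in the proof of Theorem \ref{thmL}, so that $N(0,+\infty)=\nu$. Let $V$ be a limit as in Lemma \ref{limits}. As in Step 1, $V_i=c_iU_{\omega_i}$ for a $Y$-partition, with $c_i>0$. By \eqref{Dhom}, for every $R$,
\[
D_V(0,R)=\nu H_V(0,R)=\lim_{j\to\infty}\frac{(D+I)(0,Rr_j)}{H(0,r_j)} .
\]
Since $I\geq0$, the convergence is strong in $H^1(B_R^+;y^a\mathrm{d}X)$ and the rescaled interaction terms tend to zero in $L^1_{\mathrm{loc}}$. So \eqref{poho}, integrated in $r$, passes to the limit with $G=0$. Thus $V$ is a segregated configuration with a triple point of frequency $\nu$.

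\emph{Step 3: nearby triple points.} We return to a point $x_0\in F_1\cap F_2\cap F_3$ of frequency $\nu$. By Step 1, the other sets $F_l$ miss a neighborhood of $x_0$, in which $\Sigma=F_1\cap F_2\cap F_3$. Moreover $F_1\cup F_2\cup F_3$ contains a neighborhood of $x_0$. Indeed, $U$ has zero trace around any point lying in none of the $F_i$, and near $x_0$ this is excluded by Lemma \ref{zero} and \eqref{doubling}.

Take any $z_j\in\Sigma$ with $z_j\to x_0$, and any $r_j\to0$. Fix $R>0$ and a small $\rho>0$. For large $j$, Step 1 and \eqref{mono} give
\[
\nu\leq N(z_j,0^+)\leq\widetilde N(z_j,Rr_j)\leq\widetilde N(z_j,\rho).
\]
Letting $j\to\infty$ and then $\rho\to0$, we see that Lemma \ref{limits}(iii) applies. As in Step 1, along a subsequence the limit has components $V_i=c_iU_{\omega_i}$, $i=1,2,3$, for a $Y$-partition. Let $\Gamma_i$ be its closed wedges and $L$ their common edge, of dimension $n-2$. Put $F_i^j=(F_i-z_j)/r_j$ and $\Sigma^j=(\Sigma-z_j)/r_j$. We claim that
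\begin{equation}\label{upper}
\text{a compact set disjoint from $\Gamma_i$ is disjoint from $F_i^j$ for large $j$.}
\end{equation}
Otherwise, along a subsequence there are points $p_j\in F_i^j$ with $p_j\to p\notin\Gamma_i$. Proposition \ref{persist} at the points $z_j+r_jp_j$, together with Lemma \ref{limits}(i), gives
\[
H_{V_i}(p,r)\geq\delta H_V(p,r)\geq c\,r^{2d}\qquad\text{for }r<1,
\]
with $c>0$. Since $V_i$ has zero trace near $p$, this contradicts Lemma \ref{zero}.

\emph{Step 4: the triple set has no holes.} By \eqref{upper}, all limit points of the sets $\Sigma^j$ lie in $L$. For the converse we use a topological argument in the spirit of \cite{Si,OV}. Let $q\in L$ and $\rho>0$, and let $e_i\perp L$ be the unit bisector of $\Gamma_i$. Consider the triangle with vertices $q+\rho e_i$. The side opposite to the $i$-th vertex is disjoint from $\Gamma_i$, hence from $F_i^j$ for large $j$. The three closed sets $F_i^j$ cover the triangle for large $j$. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, they have a common point in it. So $\Sigma^j\to L$ locally in the Hausdorff distance.

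The sequences $(z_j,r_j)$ were arbitrary. Therefore, for every $\eps>0$ there is $\rho>0$ with the following property: if $z\in\Sigma$, $|z-x_0|<\rho$ and $r<\rho$, then in the ball of center $z$ and radius $r$ the set $\Sigma$ is within Hausdorff distance $\eps r$ of an $(n-2)$-plane through $z$.

For $n=2$ this means that $x_0$ is isolated in $\Sigma$. For $n\geq3$ we apply Reifenberg's theorem \cite{Re,DaT}. It states that, if $\eps\leq\eps(n,\alpha)$, a closed set with this property is near $x_0$ the image of an $(n-2)$-dimensional disc under a homeomorphism which is $\alpha$-H\"older together with its inverse. This proves assertion 2. \qed

\end{document}
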